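\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem*{keylemma}{Key Lemma}
\numberwithin{equation}{section}

\title{The sharp constant for independent domination of planar triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{independent domination number} $i(G)$ of a graph $G$ is the least size of a set of pairwise non-adjacent vertices that dominates $G$.

In 2024, Francis, Illickan, Jose, and Rajendraprasad showed that $i(G)\le n/3$ for every planar triangulation $G$ on $n$ vertices. The best known construction, due to Goddard and Henning, has $i(G)$ close to $6n/19$. We close this gap by proving that $i(G)\le (6n+2)/19$ for every planar triangulation. Rounded down, the bound is attained for infinitely many $n$, and it is within one of the true maximum for all $n\ge 65$. This determines the constant in the independent analogue of the Matheson--Tarjan problem.
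\end{abstract}

\section{Introduction}

We consider only finite simple graphs. A set $D$ \emph{dominates} a vertex $v$ if $D$ contains $v$ or a neighbor of $v$. We write $\gamma(G)$ for the least size of a set dominating every vertex of $G$, and $i(G)$ for the least size of an independent set that does so; see~\cite{GH13} for a survey. A \emph{triangulation} is a plane graph on at least three vertices in which every face is bounded by a triangle.

Matheson and Tarjan~\cite{MT} proved that $\gamma(G)\le n/3$ for every $n$-vertex triangulation, and conjectured that $n/4$ is the right bound for large $n$. The constant $1/3$ was lowered to $17/53$ by \v{S}pacapan~\cite{Sp} and to $2/7$ by Christiansen, Rotenberg, and Rutschmann~\cite{CRR}, in both cases with small exceptions.

Independent domination in triangulations was studied by Goddard and Henning~\cite{GH20}. Botler, Fernandes, and Guti\'errez~\cite{BFG} asked for the independent counterpart of the results of Matheson and Tarjan. They proved $i(G)<3n/8$ and conjectured the following, which has since been established.

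\begin{theorem}[\cite{FIJR}]\label{thm:third}
Every triangulation $G$ on $n$ vertices satisfies $i(G)\le n/3$.
\end{theorem}

The triangle and the octahedron attain this bound. As in the Matheson--Tarjan problem, however, such small graphs say nothing about large $n$, and the following form of the question remained open.

\begin{question}\label{q: const}
What is the least $c$ such that $i(G)\le (c+o(1))n$ for all triangulations $G$ on $n$ vertices?
\end{question}

A family from~\cite{GH20} shows that $c\ge 6/19$. (Its ratio was reported there as $5/19$; the correction is from~\cite{FIJR}.) Our main result is that $c=6/19$, with an explicit additive term.

\begin{theorem}\label{thm:main}
If $G$ is a triangulation on $n$ vertices, then $i(G)\le \frac{6n+2}{19}$.
\end{theorem}

Equality holds for the octahedron. To show how tight the bound is for large $n$, we write out a construction with ratio $6/19$, for which we claim no novelty. To \emph{insert a cap} in a face $abc$ is to draw a triangle $a'b'c'$ inside it and to join $a'$ to $b,c$, $b'$ to $a,c$, and $c'$ to $a,b$. An independent set contains at most one of $a,b,c$, so every independent dominating set meets $\{a',b',c'\}$.

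Draw $k$ disjoint triangles side by side, and add edges outside them to get a triangulation, which has $6k-4$ faces. Put a vertex of degree $3$ in each of the $k$ triangles, and insert a cap in all but $t$ of the other $5k-4$ faces. The result has $19k-12-3t$ vertices. The caps and the $k$ copies of $K_4$ are pairwise disjoint, and every independent dominating set meets each of them. Hence $i\ge 6k-4-t$. Every $n\ge 65$ equals $19k-12-3t$ for some $k\ge5$ and $0\le t\le 18$, and then $6n-4=19(6k-4-t)+t$. This gives the following.

\begin{corollary}\label{cor}
For $n\ge 65$, the maximum of $i(G)$ over all $n$-vertex triangulations lies between $\lfloor (6n-4)/19\rfloor$ and $\lfloor (6n+2)/19\rfloor$. The two values coincide for $13$ of the $19$ residue classes of $n$ modulo $19$.
\end{corollary}

This leaves one small point undecided.

\begin{question}
Is $i(G)\le (6n-4)/19$ for every triangulation on sufficiently many vertices?
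\end{question}

One reduction in our proof follows the work of Cho, Choi, Kwon, and Park~\cite{CCKP} on cubic graphs without $4$-cycles. They delete the closed neighborhood of an independent set from a minimum counterexample, and compare the weight removed with the damage done to the rest. They use small sets to exclude configurations, and we exclude one in this way (Claim~\ref{clm:28}). For a small set we measure the damage by the number of edges needed to restore a triangulation. Our main argument applies discharging to a partial $4$-coloring.

Completing four color classes to independent dominating sets and averaging is the method of~\cite{BFG}. As we recall it, the proof of Theorem~\ref{thm:third} also adapts a partial coloring to the vertices of degree $4$, and we do not claim that idea. The extremal choice in Claim~\ref{clm:X} imitates an argument of Favaron~\cite{Fa}. To get below $1/3$, we also control the vertices of degree $6$, and we use the domination that caps supply for free. The only substantial result we assume is the Four Color Theorem~\cite{RSST}, which states that every planar graph has a proper $4$-coloring.

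Section~\ref{sec:core} reduces a minimum counterexample to its core, and Section~\ref{sec:color} completes the proof. We first fix some terms for a triangulation on at least four vertices. The degree of $v$ is $d(v)$, and a \emph{$k$-vertex} has degree $k$. The neighbors of $v$, in their order around $v$, form a cycle, the \emph{rim} of $v$. If $pqu$ and $pqz$ are the two faces at an edge $pq$, then $z$ is \emph{opposite to $u$ across $pq$}. For a set $A$, let $N[A]$ consist of $A$ and its neighbors. An \emph{$A$-vertex} or \emph{$A$-neighbor} is a vertex or neighbor that lies in $A$.

\section{The core of a minimum counterexample}\label{sec:core}

A \emph{cap} of a triangulation is a face whose three vertices have degree $4$; we identify it with its vertex set. The three vertices outside a cap that have neighbors in it form a triangle $abc$, attached as in the introduction. If one of $a,b,c$ has degree $4$, then $abc$ is a face and the triangulation is the octahedron.

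Let $G$ be a counterexample to Theorem~\ref{thm:main} with the least number $n$ of vertices. It is neither a triangle nor the octahedron, so its caps are pairwise disjoint and non-adjacent. Deleting all caps of $G$ leaves a triangulation $T$, the \emph{core}. A face of $T$ is \emph{marked} if it held a cap. With $F$ marked faces, we have $n=|V(T)|+3F$.

Consider a cap in the triangle $abc$, and an independent set $D$ avoiding the cap. If $a\in D$, then we may add $a'$, and the cap and $a,b,c$ are all dominated. If $D$ avoids $a,b,c$, then we may add any vertex of the cap. Therefore:
\begin{equation}\label{eq:cap}
\parbox{0.85\textwidth}{one vertex of the cap can be added to $D$, preserving independence, so that the cap and any two prescribed vertices of $abc$ become dominated.}
\end{equation}

If $T$ is a triangle, then $F=2$ and $n=9$, and \eqref{eq:cap} gives $i(G)\le2$. If $T$ is the octahedron, then $1\le F\le 8$. In this case take a vertex $a$ of a marked face, and start from the vertex of $T$ not adjacent to $a$. By \eqref{eq:cap}, $i(G)\le F+1\le(6n+2)/19$. Hence $T$ is neither of these graphs.

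Form the bipartite incidence graph between the marked faces and their vertices, and call its components \emph{clusters}. In each cluster that is a tree, choose as its \emph{root} a vertex of largest degree in $T$. Let $P$ consist of the roots and the vertices of $T$ on no marked face. Let $B=V(T)\setminus P$, and call the vertices of $B$ \emph{free}. A marked face has at most one $P$-vertex. Let $P_k$ be the set of $P$-vertices of degree $k$ in $T$.

\begin{claim}\label{clm:core}
The core has the following properties.
\begin{enumerate}[\rm(i)]
\item If an independent set $D$ of $T$ dominates $P$, then $i(G)\le |D|+F$.
\item No face of $T$ has all three vertices in $P_4$.
\end{enumerate}
\end{claim}

\begin{proof}
(i): By \eqref{eq:cap}, it is enough to assign each free vertex to a marked face containing it, so that no face receives more than two. In a tree cluster, assign each vertex other than the root to its parent. In any other cluster, take an incidence $(v,f)$ on a cycle, and a spanning tree that omits it and is rooted at $v$. Assign $v$ to $f$, which has at most one child, and assign every other vertex to its parent.

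(ii): Suppose there is such a face. If none of its vertices is a root, then it is a cap of $G$, and would have been deleted. So one of them, $a'$, is a root. In the notation for caps, the only face at $a'$ that can have two free vertices is $a'bc$, so this face is marked. By the choice of roots, $b$ has degree at most $4$ in $T$. Then $T$ is the octahedron, a contradiction.
\end{proof}

The next lemma is a planar version of the Key Lemma of~\cite{CCKP}.

\begin{keylemma}
Let $H$ be obtained from $G$ by deleting $j\ge0$ caps. Let $I$ be a non-empty independent set of $H$, let $U=N_H[I]$, and let $m_U$ be the number of edges of $H$ with an end in $U$. If $H-U$ has at least three vertices, then
\[19\bigl(|I|+m_U-3|U|\bigr)+j>6|U|.\]
\end{keylemma}

\begin{proof}
Since $H$ is a triangulation, $H-U$ can be completed to a triangulation by adding $m_U-3|U|$ edges. Deleting an edge increases the independent domination number by at most one, as an end that becomes undominated can be added to the set. By \eqref{eq:cap} and the minimality of $G$,
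\begin{align*}
6n+2<19\,i(G)&\le 19\bigl(j+|I|+i(H-U)\bigr)\\
&\le 19\bigl(j+|I|+m_U-3|U|\bigr)+6(n-3j-|U|)+2.\qedhere
\end{align*}
\end{proof}

From now on, degrees, rims, and neighborhoods refer to $T$.

\begin{claim}\label{clm:28}
If $x\in P_6$ has only $P$-neighbors, all of degree at least $4$, then their degrees sum to at least $29$.
\end{claim}

\begin{proof}
Suppose the sum is at most $28$. Let $p_1\ldots p_6$ be the rim of $x$, and let $U=N[\{x\}]$. A marked face meeting $U$ has two free vertices, so it contains some $p_\ell$ and no other vertex of $U$. Hence the number $j$ of such faces is at most $\sum_\ell(d(p_\ell)-4)\le4$. Delete their caps from $G$ to obtain $H$, in which $U=N_H[\{x\}]$. If the rim of $x$ has $s$ chords, then $m_U\le 6+28-(12+s)=22-s$. If $H-U$ has at least three vertices, then the Key Lemma with $I=\{x\}$ gives $19\cdot2+4>42$, which is false.

So $H-U$ has at most two vertices. We show that $i(H)\le2$. This is clear unless $H-U$ consists of two non-adjacent vertices $z,z'$. In that case $m_U=21$, so $s\le1$. The vertices $z,z'$ lie in different faces of $H[U]$, and each is joined to the whole boundary of its face. Thus $s=1$, and we may assume that the chord is $p_1p_3$ or $p_1p_4$ and that $z$ is adjacent to $p_2$. Then $\{p_2,z'\}$ is an independent dominating set of $H$.

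Now $i(G)\le j+2$ and $n\ge 7+3j$, so $19\,i(G)\le 6n+2$, a contradiction.
\end{proof}

Let $F_{\rm t}$ be the number of marked faces in tree clusters, and let $F_{\rm c}=F-F_{\rm t}$.

\begin{claim}\label{clm:euler}
If $E$ is a set of free vertices, each with a $P$-neighbor, then
\[6F_{\rm c}+16F_{\rm t}\le 10|E|+19|B\setminus E|.\]
\end{claim}

\begin{proof}
We check each cluster separately. A tree cluster with $f$ faces has $2f$ free vertices, which contribute at least $20f$ to the right side.

Consider any other cluster, with $f$ faces and vertex set $W\subseteq B$. The boundaries of its faces form a connected plane graph $K$. The numbers $\ell-2$, taken over the lengths $\ell$ of the faces of $K$, sum to $2|W|-4$. Each vertex of $E\cap W$ lies on a face of $T$ with a $P$-vertex, and hence on a face of $K$ that is not in the cluster. Since $\ell-2\ge\ell/3$, we get $2|W|\ge f+|E\cap W|/3$. Thus $6f\le 10|E\cap W|+12|W\setminus E|$.
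\end{proof}

\section{Partial coloring and discharging}\label{sec:color}

We will find four independent sets of $T$ that dominate $P$ and have small total size. We begin by choosing the vertices that are set aside before $T$ is colored.

A \emph{string} is a component of $T[P_4]$ with at least two vertices. By Claim~\ref{clm:core}~(ii), no two $P_4$-neighbors of a $P_4$-vertex are consecutive on its rim. So a string $Q$ is a path or a cycle, and all its edges form faces with the same two vertices, its \emph{poles}. The poles are not in $P_4$. Any other vertex outside $Q$ with a neighbor in $Q$ is an \emph{end} of $Q$. Each end is adjacent to both poles.

The rim of a $6$-vertex splits into two \emph{triples} of alternate vertices. A \emph{candidate} is a $P_6$-vertex that has no neighbor of degree $3$, is not an end of a string, and has at most one $P_5$-vertex in each triple.

Fix a set $Y$ of candidates. Let $pq$ be an edge of the rim of a candidate $u$, and let $z$ be opposite to $u$ across $pq$. We call $pq$ \emph{special for $u$} if
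\begin{itemize}
\item $z\in Y$, or
\item $z\in B$, and either $p,q\in P$ or one of $p,q$ is a $P$-vertex of degree at most $5$.
\end{itemize}
Let $e(Y)$ be the number of edges that are special for at least one member of $Y$. Among all independent sets $Y$ of candidates, let $X_6$ maximize $3|Y|-2e(Y)$. Henceforth special edges are taken with respect to $Y=X_6$.

\begin{claim}\label{clm:X}
The set $X_6$ has the following properties.
\begin{enumerate}[\rm(i)]
\item Each $X_6$-vertex has at most one special edge.
\item Each candidate outside $N[X_6]$ has at least two special edges.
\item Each $x\in X_6$ has a triple such that either it has at most one $P_4$-vertex, or it consists of two $P_4$-vertices and a vertex that is free or has degree at least $7$, and the other triple has at least two $P_4$-vertices.
\end{enumerate}
\end{claim}

\begin{proof}
Adding or removing a candidate changes $e$ by its number of special edges, which gives (i) and (ii). If (iii) fails, then each triple consists of two $P_4$-vertices and a $P$-vertex of degree $4$, $5$, or $6$. This contradicts Claim~\ref{clm:28}.
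\end{proof}

For each $x\in X_6$, fix a triple as in (iii), and call its vertices \emph{tied at $x$}. Next, consider each component of $T[P_4]$ none of whose vertices has a neighbor in $X_6$ or a neighbor of degree $3$. Choose one vertex $x$ from it, and tie at $x$ two non-consecutive vertices of its rim, taking the poles if the component is a string. Let $X_4$ be the set of chosen vertices. The set $X=X_4\cup X_6$ is independent. Moreover,
\begin{equation}\label{eq:one}
\text{every $P_4$-vertex has at most one $X$-neighbor.}
\end{equation}
Indeed, two $X_6$-neighbors would each have two special edges, and an $X_4$-neighbor excludes any other $X$-neighbor by the choice of $X_4$.

Delete $X$ from $T$, and in the hole left by each $x\in X$ join the vertices tied at $x$ to each other. The result is planar, so it has a proper $4$-coloring $c$. Each $x\in X$ has at least three colors on its rim. If it has exactly three, give $x$ the fourth. Otherwise leave $x$ uncolored and call it \emph{rainbow}. Let $R$ be the set of rainbow vertices, and let $R_k=R\cap X_k$. A face is \emph{ordinary} if it has no rainbow vertex.

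If $x\in X_6$ is colored, then the colors on its rim follow the pattern $1,2,3,1,2,3$, since its tied vertices have distinct colors. A vertex \emph{sees} the colors that occur on its closed neighborhood. Thus all $X$-vertices, and all neighbors of colored $X_6$-vertices, see four colors. So do a $3$-vertex and its neighbors, as they form a $K_4$ that avoids $X$.

Every vertex sees at least three colors. This is clear if it lies on an ordinary face or has an $R_4$-neighbor. Otherwise, if it is not rainbow, every second vertex of its rim is in $R_6$, contrary to Claim~\ref{clm:X}~(i).

For each color $\alpha$, let $S_\alpha$ be a maximal independent subset of the $P$-vertices that do not see $\alpha$. Let $D_\alpha$ be the union of $S_\alpha$ and the color class $\alpha$. Then $D_\alpha$ is independent and dominates $P$. The sets $S_\alpha$ are pairwise disjoint; let $S$ be their union. We have
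\begin{equation}\label{eq:sum}
\textstyle\sum_\alpha|D_\alpha|=|V(T)|-|R|+|S|.
\end{equation}

Let $L(v)=\{\alpha\mid v\in D_\alpha\}$. Adjacent vertices have disjoint lists $L$. If $y\in S$, then $|L(y)|=2$, and the colored neighbors of $y$ use exactly the two colors outside $L(y)$. An ordinary face has at most one $S$-vertex, as two of them would miss the same color.

For $y\in S$, let $r(y)$ be the number of its rainbow neighbors and $m(y)$ the number of ordinary faces at $y$, so that $d(y)=2r(y)+m(y)$. The rainbow neighbors cut the rim of $y$ into $r(y)$ paths, called \emph{gaps}, and the colors alternate along each gap. The gaps have $m(y)$ edges in total. A gap is \emph{trivial} if it is a single vertex. Any $S$-neighbor of $y$ forms a trivial gap. We call $y\in S$ \emph{full} if $r(y)=0$, and \emph{heavy} if $d(y)=4$.

\begin{claim}\label{clm:four}
A heavy vertex has exactly one rainbow neighbor, which lies in $R_6$. A full vertex has even degree at least $6$ and is not an end of a string. Every full $6$-vertex lies outside $N[X_6]$.
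\end{claim}

\begin{proof}
Let $Q$ be a string, neither of whose poles is in $X_6$ or has degree $3$. Then its poles have distinct colors. Indeed, no end is in $X_6$. If an end has degree $3$, then the poles are adjacent. Otherwise they are tied at an $X_4$-vertex of $Q$.

No $S$-vertex is in $X$, has degree $3$, or has a neighbor that has degree $3$ or is a colored $X_6$-vertex. Let $y$ be heavy. If $y$ has an $X_6$-neighbor, then we are done by \eqref{eq:one}. Otherwise, since $y\notin X_4$, it lies in a string whose poles have distinct colors. By \eqref{eq:one}, one of its other two neighbors is colored, so $y$ sees four colors, a contradiction.

Colors alternate around a full vertex, so its degree is even, and it is at least $6$ by the above. A full vertex has no $X_6$-neighbor. If it were an end of a string, then the poles would have distinct colors while lying at distance two on its rim.
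\end{proof}

A vertex $v\in P$ is a \emph{witness} for a free vertex $w$ if $w$ is the only vertex of $D_{c(w)}$ in the closed neighborhood of $v$. A free vertex is \emph{essential} if it has a witness. Let $E$ be the set of essential vertices. Note that a colored $X_6$-vertex is not a witness.

\begin{claim}\label{clm:wit}
Full vertices and witnesses satisfy the following.
\begin{enumerate}[\rm(i)]
\item A neighbor of a full vertex is neither in $S$ nor a witness.
\item Let $pqz$ be a face with $d(p)\le5$. The vertex opposite to $z$ across $pq$ and the vertex opposite to $q$ across $pz$ are not both full. In particular, a $5$-vertex has at most one full neighbor.
\item Let $y$ be heavy, with rim $xptq$ where $x\in R_6$. Then $c(p)=c(q)$, $y$ is tied at $x$, $t\in P\setminus S$, and neither $p$ nor $q$ is a witness.
\item A vertex $y\in S$ is a witness for at most one vertex, and for none if $r(y)\le1$. If $y$ is a witness for $w$ and has a neighbor $x\in R_4$, then $w$ is adjacent to $x$.
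\end{enumerate}
\end{claim}

\begin{proof}
(i): Let $v$ be a neighbor of a full vertex $u$. They share an ordinary face, so $v\notin S$. If $v\in P$, then three colors occur in $L(v)\cup L(u)$, and the fourth occurs on two common neighbors. So $v$ is not a witness.

(ii): Suppose both are full, and call them $u$ and $u'$. Then $d(p)\ne3$, and $d(p)\neq4$ by (i). So the rim of $p$ is $qzu'z'u$ for some $z'$. Alternation around $u$ and $u'$ gives $c(q)=c(z')=c(z)$, although $qz$ is an edge. For the last statement, apply this to the face at $p$ that contains neither of two full neighbors; by (i) they are not consecutive.

(iii): Alternation gives $c(p)=c(q)$, so $p$ and $q$ are not tied at $x$, and $y$ is. The face $ypt$ is ordinary, so $t\notin S$. If $t$ were free, then both $yp$ and $yq$ would be special for $x$. Thus $t\in P$. If $p\in P$, then the lists of the $P$-vertices $p,y,t$ cover all four colors, so $p$ is not a witness. The same holds for $q$.

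(iv): By Claim~\ref{clm:four}, $y$ has at least three colored neighbors. They use two colors, so at most one color occurs exactly once. If $r(y)\le1$, this happens only when $y$ is heavy, and then at the $P$-vertex $t$ of (iii). If $x\in R_4$, then both colors occur on the two neighbors of $y$ on the rim of $x$.
\end{proof}

Call a face \emph{funded} unless it is a marked face whose cluster is not a tree. Every face with a $P$-vertex is funded. Give initial charge $10$ to each funded face, $76$ to each rainbow vertex, $-76$ to each $S$-vertex, and $-10$ to each essential vertex. We apply the following rules in order.

\smallskip\noindent\textbf{[R1]} A face with a rainbow vertex gives $10$ to it. An ordinary face with an $S$-vertex gives $10$ to it.

\smallskip\noindent\textbf{[R2]} Let $u$ be a full $6$-vertex.
\begin{enumerate}[(a)]
\item If $u$ is a candidate, it chooses two special edges. For each of them, say $pq$ with $z$ opposite to $u$, it takes $8$ from $z$ if $z\in R$, and from the face $pqz$ otherwise.
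\item If $u$ is not a candidate, it chooses two $P_5$-vertices in one triple. For each of them, say $p$ with rim $uq_1z_1z_2q_2$, it takes $8$ from one rainbow vertex among $z_1,z_2$ if there is one, and otherwise $4$ from each of the faces $pq_1z_1$ and $pq_2z_2$.
\end{enumerate}

\noindent\textbf{[R3]} Let $w$ be essential.
\begin{enumerate}[(a)]
\item If $w$ has an $R_4$-neighbor, it takes $10$ from one such neighbor. Otherwise it chooses a witness $v$, and (b) or (c) applies.
\item If $v\in S\cup R$, then $w$ takes $10$ from $v$.
\item If $v\notin S\cup R$, then $w$ takes $5$ for each of the two faces $wvt$. It takes this from $t$ if $t\in R$, from the vertex opposite to $w$ across $vt$ if $t\in S$, and from the face otherwise.
\end{enumerate}

\noindent\textbf{[R4]} Each $x\in R_4$ gives each $S$-neighbor $y$ the amount $46$, $38$, or $29$, according as $0$, $1$, or $2$ of the neighbors of $y$ on the rim of $x$ are in $S$.

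\smallskip\noindent\textbf{[R5]} If $y\in S$ has $R_6$-neighbors, then each of them gives $y$ the same amount $\sigma(y)$, the least non-negative amount that makes the charge of $y$ non-negative.

\smallskip

The choices in [R2] are possible by Claims~\ref{clm:X}~(ii) and~\ref{clm:four}. Each transfer in [R2] crosses an edge of the rim of $u$, and no edge is used twice by $u$. In [R3](c), if $t\in S$, then the vertex that pays is rainbow. Otherwise, alternation around $t$ would give it the color $c(w)$, although it is adjacent to the witness $v$. Also, by Claim~\ref{clm:wit}~(iv), an $S$-vertex pays at most $10$ in [R3](b), and pays nothing if it has an $R_4$-neighbor or at most one rainbow neighbor.

\begin{claim}\label{clm:easy}
All essential vertices, $S$-vertices, funded faces, and $R_4$-vertices end with non-negative charge.
\end{claim}

\begin{proof}
An essential vertex receives $10$. A full vertex receives at least $80$ if its degree is at least $8$, and $60+16$ if its degree is $6$. An $S$-vertex with an $R_6$-neighbor is covered by [R5]. Let $y\in S$ have all its $r\ge1$ rainbow neighbors in $R_4$, so $d(y)\ge5$. If $r=1$, then $y$ has no $S$-neighbor and receives at least $30+46$. If $r=2$, then at most one gap is trivial, and $y$ receives at least $2\cdot38$. If $r\ge3$, it receives at least $3\cdot29$.

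Every face that pays in [R2] or [R3] is ordinary and has a $P$-vertex but no $S$-vertex. This is immediate except in [R2](b). There, $z_1\in S$ would give $c(z_2)=c(q_1)=c(q_2)$, although $z_2q_2$ is an edge, and likewise for $z_2$. So it suffices to show that a face $f$ pays at most $10$ in [R2] and [R3] together. If $f$ pays only in [R3], then it contains a witness, so it has at most two free vertices, each taking at most $5$. Otherwise let $f=pqz$, where a full vertex takes charge across $pq$. By Claim~\ref{clm:wit}~(i), $p$ and $q$ are not witnesses.

Suppose that this is by [R2](a). Then $z$ is free or a colored $X_6$-vertex, so $f$ contains no witness. Suppose a full vertex also takes charge across another edge, say $pz$. A full vertex has no $X_6$-neighbor, so $z,q\notin X_6$, and $z$ is free. If the second transfer is by [R2](b), then $p\in P_5$. If it is by [R2](a), then $q$ is free, and $d(p)\le5$ because $pq$ is special. Both cases contradict Claim~\ref{clm:wit}~(ii). Hence $f$ pays only $8$.

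We may now assume that $f$ pays nothing in [R2](a), and that $p\in P_5$. By Claim~\ref{clm:wit}~(ii), nothing is taken across $pz$. If charge is taken across $qz$, then $f$ has no witness and pays $8$. Otherwise only $z$ can be a witness and then only $q$ can be free, so $f$ pays at most $4+5$.

Finally, let $x\in R_4$, which has $116$ after [R1]. We attribute its payments in [R2] and [R3] to its neighbors outside $S$, at most $10$ to each. A free neighbor accounts for at most $10$, by [R3](a). A witness $v$ accounts for at most $5$ on each of its two edges on the rim of $x$, by [R3](c). A $P_5$-vertex $p$ as in [R2](b) is not a witness and has only one full neighbor, so it accounts for at most $8$. If the rim of $x$ has at most two $S$-vertices, the total is at most $2\cdot46+20=112$. With three it is at most $38+29+38+10=115$, and with four it is $4\cdot29=116$.
\end{proof}

It remains to treat $R_6$. We first bound the payments in [R5].

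\begin{claim}\label{clm:sigma}
Let $y\in S$ be adjacent to $x\in R_6$.
\begin{enumerate}[\rm(i)]
\item If $r(y)=1$, then $\sigma(y)=\max\{0,96-10d(y)\}$.
\item If $r(y)\ge2$, then $\sigma(y)\le33$. Moreover, $\sigma(y)\le28$ unless $y$ lies on an edge across which $x$ is opposite to another $R_6$-vertex.
\item If $r(y)\ge2$, $d(y)\ge7$, and $y$ is not a witness, then $\sigma(y)\le23$.
\item If both neighbors of $y$ on the rim of $x$ are in $S$, then $y$ is not tied at $x$, and $\sigma(y)\le19$.
\end{enumerate}
\end{claim}

\begin{proof}
Write $r=r(y)$ and $m=m(y)$, and let $h$ be the number of $R_6$-neighbors of $y$. If $r=1$, then $y$ lacks $76-10m=96-10d(y)$ before [R5], which gives (i). Assume $r\ge2$, so $d(y)\ge5$.

\smallskip\noindent\textbf{(Case 1)} Suppose that $h<r$. Then $y$ pays nothing in [R3]. If $r=2$, then $m\ge1$ and at most one gap is trivial, so $y$ gets at least $38$ in [R4], and $\sigma(y)\le\max\{0,38-10m\}$. If $r\ge3$, then
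\[\sigma(y)\le\max\Bigl\{0,\ \frac{76-10m-29(r-h)}{h}\Bigr\}.\]
This is at most $19$ unless $(r,h,m)=(3,2,0)$, in which case it is $23.5$ and $d(y)=6$. So (ii) and (iii) hold.

\smallskip\noindent\textbf{(Case 2)} Suppose that $h=r$. A trivial gap yields a special edge for both rainbow vertices next to it, so no two consecutive gaps are trivial. If $r\ge3$, then $m\ge2$ and $\sigma(y)\le(86-20)/3=22$. Let $r=2$. If neither gap is trivial, then both colors occur twice around $y$, so $y$ is not a witness and $\sigma(y)\le(76-20)/2=28$. If a gap is trivial and $m\ge2$, then $\sigma(y)\le(86-20)/2=33$. If $m=1$, write the rim of $y$ as $xy'x'ba$. The vertex $b$ is not free, since otherwise $ya$ and $yy'$ would both be special for $x$. Likewise $a$ is not free. As $y'$ has the color of $a$ or of $b$, the vertex $y$ is not a witness, and $\sigma(y)=33$. Under the hypotheses of (iii) we have $m\ge3$ and $\sigma(y)\le(76-30)/2=23$. So (ii) and (iii) hold again.

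\smallskip
For (iv), let $y_1,y_2$ be the two neighbors. Suppose $y$ is tied at $x$. The neighbors of $y_1$ on the rim of $x$ are tied, so their two colors form the complement of $L(y_1)$, which is $L(y)$. The same holds for $y_2$. This is impossible, as the three tied vertices have distinct colors.

Both $y_1$ and $y_2$ are trivial gaps of $y$, so $r\ge3$ and we are in Case~1. Only $(r,h,m)=(3,2,0)$ needs attention. We may write the rim of $y$ as $xy_1x'y_3x''y_2$, with $x'\in R_6$ and $x''\in R_4$. If $y_3\in S$, then $y$ is tied at neither $x$ nor $x'$, so $c(y_1)$ differs from $c(y_2)$ and $c(y_3)$. Also $c(y_2)\ne c(y_3)$, since $x''$ is rainbow. Then $y$ sees four colors, a contradiction. Thus $y_3\notin S$, so $x''$ gives $y$ at least $38$, and $\sigma(y)\le19$.
\end{proof}

\begin{claim}\label{clm:hex}
Every $x\in R_6$ ends with non-negative charge.
\end{claim}

\begin{proof}
After [R1], $x$ has $136$. An edge of its rim is \emph{open} if it has no end in $S$. We divide the payments of $x$ into four kinds.
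\begin{itemize}
\item The \emph{base cost} of an $S$-neighbor $y$ is $\sigma(y)$ if $r(y)=1$, and $\min\{\sigma(y),28\}$ otherwise. It is $56$ if $y$ is heavy, $46$ if $r(y)=1$ and $d(y)=5$, and at most $36$ in all other cases.
\item An open edge costs at most $8$. It may carry one transfer of [R2], or one transfer of $5$ in [R3](c) with $t=x$, but not both, by Claim~\ref{clm:wit}~(i).
\item The vertex $x$ pays $10$ to each of $\omega$ free neighbors in [R3](b). The color of such a neighbor occurs in no other list on the rim.
\item The \emph{surcharge} $\varepsilon$ consists of the excesses of $\sigma$ over the base costs, and of the transfers in [R3](c) with $t\in S$.
\end{itemize}
An excess is at most $5$, and occurs only at an end of a special edge across which $x$ is opposite to an $R_6$-vertex. A transfer in the surcharge crosses a special edge across which $x$ is opposite to a free vertex. Since $x$ has at most one special edge, $\varepsilon\le10$, and $\varepsilon\le5$ unless two consecutive vertices of the rim both have an excess.

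\smallskip\noindent\textbf{(Case 1)} Suppose that two consecutive vertices of the rim are in $S$. Their lists cover all four colors, so $\omega=0$. By Claim~\ref{clm:sigma}~(iv), no four consecutive vertices are in $S$.

Suppose that three consecutive vertices are in $S$. Their base costs total at most $28+19+28=75$, and $\varepsilon\le5$ because the middle one has no excess. The two rim edges not meeting them are either both open or share one $S$-vertex, so they account for at most $56$. The total is at most $136$.

Otherwise the two consecutive vertices have base costs totaling at most $56$. The three rim edges not meeting them account for at most $\max\{28+28,\ 56+8,\ 3\cdot8\}=64$. The total is at most $56+64+10=130$.

\smallskip\noindent\textbf{(Case 2)} Suppose that the rim has $s$ vertices in $S$, no two consecutive and at most one heavy. Then $\varepsilon\le5$, and $6-2s$ edges are open. If $s\ge1$, then $\omega\le2$. If there is a heavy neighbor $y$, then $\omega\le1$, because a color outside $L(y)$ occurs on both neighbors of $y$ on the rim.

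For $s=0$ the total is at most $48+40$, and for $s=1$ it is at most $56+32+20+5$. For $s=2$ it is at most $46+46+16+20+5=133$ without a heavy neighbor, and at most $56+46+16+10+5=133$ with one.

Let $s=3$. The $S$-vertices form a triple, so at most one of them has degree $5$, as $x$ is a candidate. Suppose none is heavy. Either their lists cover at least three colors, or the other triple uses at most two colors. In both cases $\omega\le1$, and the total is at most $46+36+36+10+5=133$.

Suppose one is heavy. Then the $S$-vertices are tied and have three distinct colors. The fourth color occurs on both neighbors of the heavy vertex on the rim, so $\omega=0$. The total is at most $56+74+5=135$ unless the other two base costs are $46$ and $36$. In that event the three $S$-vertices have degrees $4,5,6$, and each has $r=1$. When $r(y)=1$, the two neighbors of $y$ on the rim of $x$ have the same color exactly when $d(y)$ is even. The degrees $4$ and $6$ thus force the other triple to have a single color, while the degree $5$ forbids this.

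\smallskip\noindent\textbf{(Case 3)} Suppose that $x$ has two heavy neighbors. They are tied, so we may write the rim as $p_1\ldots p_6$ with $p_1,p_3$ heavy. The vertices $p_2,p_4,p_6$ are not in $S$, have the same color, and are not witnesses, by Claim~\ref{clm:wit}~(iii). Hence $x$ pays nothing in [R3](c) with $t\in S$. By Claim~\ref{clm:X}~(iii), $p_5$ is free or has degree at least $7$, and by symmetry we may assume $p_4\in P_4$. Let $xp_2tp_4$ be the rim of $p_3$. Then $t\in P\setminus S$, and $t$ is opposite to $x$ across $p_4p_5$.

If $p_5\notin S$, then $\varepsilon=0$ and $\omega\le1$. The open edge $p_4p_5$ costs nothing, since $t$ is not full and $p_4$ is neither free nor a witness. The total is at most $112+8+10=130$.

If $p_5\in S$, then $\omega=0$ and $d(p_5)\ge7$. The two colors around $p_5$ occur on the $P$-vertices $p_4$ and $t$, so $p_5$ is not a witness. If $r(p_5)\ge2$, then $\sigma(p_5)\le23$. If $r(p_5)=1$, then $d(p_5)$ is even because $c(p_4)=c(p_6)$, so $\sigma(p_5)\le16$. The total is at most $112+23=135$.
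\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n_T=|V(T)|$. There are $2n_T-4-F_{\rm c}$ funded faces. By Claims~\ref{clm:easy} and~\ref{clm:hex}, the total charge is non-negative, so
\begin{equation}\label{eq:charge}
76(|S|-|R|)\le 10(2n_T-4-F_{\rm c})-10|E|.
\end{equation}

We now discard some of the free vertices that are not essential. Let $Z_\alpha$ be the set of those with color $\alpha$. If a vertex $v\in P$ is dominated in $D_\alpha$ only by $Z_\alpha$-vertices, then it has at least two $Z_\alpha$-neighbors; join two of them by an edge drawn through $v$. This defines a planar graph on $Z_\alpha$. By the Four Color Theorem, it has an independent set of size at least $|Z_\alpha|/4$. Removing this set from $D_\alpha$ leaves an independent set $D'_\alpha$ of $T$ that still dominates $P$.

By \eqref{eq:sum}, \eqref{eq:charge}, and Claim~\ref{clm:euler},
\begin{align*}
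76\sum_\alpha|D'_\alpha|&\le 76n_T+76(|S|-|R|)-19|B\setminus E|\\
&\le 96n_T-40-10F_{\rm c}-10|E|-19|B\setminus E|\\
&\le 96n_T-40-16F.
\end{align*}
Applying Claim~\ref{clm:core}~(i) to each of the four sets gives
\[304\,i(G)\le 76\sum_\alpha|D'_\alpha|+304F\le 96(n_T+3F)-40=96n-40.\]
Thus $19\,i(G)<6n+2$, contrary to the choice of $G$.
\end{proof}

\end{document}
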